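\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, tikz-cd, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\RO}{\mathcal{RO}}
\newcommand{\Int}{\operatorname{\mathsf{int}}}
\newcommand{\cl}{\operatorname{\mathsf{cl}}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sys}{\mathbb{S}}

\title{Connected proximities on complete boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

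\begin{document}

\begin{abstract}
A question in the theory of absolutes asks whether every compact Hausdorff space without isolated points has the same Gleason cover as some continuum. Equivalently, it asks whether every atomless complete boolean algebra carries a connected de Vries proximity. We prove that the answer is consistently negative. In our model there is an atomless complete ccc boolean algebra on which every de Vries proximity has a dense set of reflexive elements. Dually, there is a ccc compact Hausdorff space without isolated points such that every Tychonoff space with the same regular open algebra has a $\pi$-base of clopen sets. The example has $\pi$-weight $\aleph_2$. This is the least possible value, and the existence of a ccc example of this $\pi$-weight is independent of $\ZFC$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The regular open subsets of a compact Hausdorff space $K$ form a complete boolean algebra $\RO(K)$, whose Stone space is the Gleason cover, or absolute, of $K$ \cite{Gle58}. Two compact Hausdorff spaces are \emph{coabsolute} if these algebras are isomorphic. The information lost in passing from $K$ to $\RO(K)$ is carried by the proximity $\prec$, where $U\prec V$ iff $\cl U\subseteq V$. Indeed, by de Vries duality \cite{deV62}, the spaces with a given regular open algebra $B$ are described by the de Vries proximities on $B$. They are also described by the irreducible closed equivalence relations on the Stone space of $B$ \cite{BBSV17}.

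Isolated points of $K$ are visible in $\RO(K)$ as atoms. Connectedness is not visible, since the Cantor set and the unit interval are coabsolute. This leads to the question of whether connectedness imposes any condition on $\RO(K)$ other than the absence of atoms.

\begin{problem}
Is every nonempty compact Hausdorff space without isolated points coabsolute with a continuum, that is, with a connected compact Hausdorff space?
\end{problem}

To our knowledge, the problem goes back to Ponomarev and Shapiro; see the survey \cite{PS76} and the problem list \cite{Rud88}.\footnote{We give this attribution from memory and have not been able to check the original wording. The problem addressed here is the one displayed above.} Clopen subsets of $K$ are the elements $a\in\RO(K)$ that are \emph{reflexive}, meaning that $a\prec a$. Thus, the problem asks whether every atomless complete boolean algebra has a de Vries proximity whose only reflexive elements are $0$ and $1$.

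The answer is positive for many familiar spaces. A compact Hausdorff space of countable $\pi$-weight is coabsolute with a compact metrizable space \cite{Pon66}, and hence with $[0,1]$ if it has no isolated points. Under the Continuum Hypothesis ($\CH$), it follows from \cite{Woo71} that $\beta\mathbb N\setminus\mathbb N$ is coabsolute with the \v{C}ech--Stone remainder of the half-line, which is a continuum. On the algebraic side, methods for constructing contact relations on boolean algebras were developed in \cite{DW04}.

We show that a positive answer is not provable in $\ZFC$, and that it can fail in a strong way.

\begin{maintheorem}
If $\ZFC$ is consistent, then so is $\ZFC$ together with $2^{\aleph_0}=\aleph_2$ and the existence of an atomless complete ccc boolean algebra $B$ of density $\aleph_2$ with the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item The nonzero reflexive elements of each de Vries proximity on $B$ are dense in $B$.
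\item Each Tychonoff space whose regular open algebra is isomorphic to $B$ has a $\pi$-base of clopen sets.
\end{enumerate}
In particular, the Stone space of $B$ has no isolated points and is not coabsolute with a continuum.
\end{maintheorem}

This is a consistency result, and we do not claim a counterexample in $\ZFC$. In fact, there is no counterexample of density at most $\aleph_1$, and under $\CH$ there is no ccc counterexample of density $\aleph_2$ (Proposition~\ref{prop:sharp}).

The source of the reflexive elements is simple. The algebra $B$ has distinguished elements $x_\alpha$, indexed by a cofinal subset of $\omega_2$. Any proximity provides chains $0\ne u_{\alpha,0}\prec u_{\alpha,1}\prec\cdots$ below the $x_\alpha$. We arrange that for every such family of increasing sequences there are $\alpha<\beta$ and $n$ with
\[
0\neq u_{\alpha,0}\wedge u_{\beta,n}=u_{\alpha,1}\wedge u_{\beta,n+1}.
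\]
This element is then reflexive. To achieve this, we first force with countable approximations, which we call systems, to add a complete ccc algebra $R$ with a complete subalgebra $P$. We then force with $P$, and let $B$ be the quotient of $R$ by the generic filter. The displayed equation is imposed when two isomorphic systems are amalgamated. The difficulty is to do this while keeping each $x_\xi$ new over the earlier part of the algebra, and it is resolved by a Ramsey-type theorem for open sets (Theorem~\ref{thm:gap}).

Several ingredients have classical antecedents. A countably closed forcing followed by a ccc forcing was used by Baumgartner and Shelah \cite{BS87} to build boolean algebras of size $\aleph_2$. Our requirement that $x_\xi$ be new is modeled on Shapirovskii's special $\pi$-bases \cite{Sha80}. The finite sets used in the amalgam are topologized in the manner of Vietoris and of Pixley and Roy \cite{PR69}, and the proof of Lemma~\ref{lem:decide} is an accept-or-reject argument of the kind introduced by Nash-Williams \cite{NW65}.

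Section~\ref{sec:prelim} collects what we need about proximities and forcing. Systems are introduced in Section~\ref{sec:systems}, the Ramsey-type theorem is proved in Section~\ref{sec:stable}, and the amalgam is constructed in Section~\ref{sec:amalgam}. In Section~\ref{sec:generic} we define $B$ and prove the algebraic half of the Main Theorem. Section~\ref{sec:dual} gives the topological half and shows that the cardinal $\aleph_2$ is optimal.

\section{Preliminaries}\label{sec:prelim}

A set of nonzero elements of a boolean algebra is \emph{dense} if every nonzero element is above one of them. The \emph{density} of the algebra is the least size of a dense set. For a regular space $K$, the density of $\RO(K)$ is the $\pi$-weight of $K$.

\begin{definition}[\cite{deV62}]
A \emph{compingent relation} on a boolean algebra is a binary relation $\prec$ such that:
\begin{enumerate}[label=(D\arabic*), ref=D\arabic*]
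\item $1\prec 1$, and $a\prec b$ implies $a\le b$ and $\neg b\prec\neg a$;
\item\label{D2} $a\le b\prec c\le d$ implies $a\prec d$;
\item\label{D3} $a\prec b$ and $a\prec c$ imply $a\prec b\wedge c$;
\item\label{D4} if $a\prec b$, then $a\prec c\prec b$ for some $c$;
\item\label{D5} if $b\ne0$, then $a\prec b$ for some $a\ne0$.
\end{enumerate}
If the algebra is complete, we call $\prec$ a \emph{de Vries proximity}.
\end{definition}

\begin{remark}\label{rem:prox}
By \eqref{D2} and \eqref{D3}, $a\prec b$ and $c\prec d$ imply $a\wedge c\prec b\wedge d$. By \eqref{D5} and \eqref{D4}, below each $b\neq0$ there is a chain $0\neq b_0\prec b_1\prec\cdots$.
\end{remark}

The auxiliary spaces in Sections~\ref{sec:systems}--\ref{sec:generic} are not assumed to satisfy any separation axiom. For an open set $a$ we write $\rho(a)=\Int\cl a$, and we recall that $\rho$ preserves finite intersections of open sets. If $f$ is a continuous open map from a dense open subset of $E'$ onto $E$, then there is a complete embedding $f^*\colon\RO(E)\to\RO(E')$ such that $f^*(\rho(a))=\rho(f^{-1}(a))$ for all open $a$.

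For forcing we follow \cite{Jec03}. Let $P$ be a complete subalgebra of a complete boolean algebra $R$. The \emph{projection} $\overline r$ of $r\in R$ is the least element of $P$ above $r$. If $G$ is generic on $P$, let $R/G$ be the quotient of $R$ by the filter generated by $G$. We use the following standard facts (see \cite[Ch.~16]{Jec03}). The algebra $R/G$ is complete in the extension by $G$, and it is ccc if $R$ is ccc. We have $r/G\ne0$ iff $\overline r\in G$. Each $P$-name for an element of $R/G$ is forced to equal $r/G$ for some $r\in R$. Finally, $r\le r'$ iff every condition forces $r/G\le r'/G$.

\section{Systems and their morphisms}\label{sec:systems}

In this section we define the countable approximations to the pair $P\subseteq R$ and prove that every descending sequence of them has a lower bound. Given equivalence relations $\equiv_\xi$ on a set, we write $[a]_\xi$ for the saturation of a subset $a$ under $\equiv_\xi$, and call $a$ \emph{$\xi$-saturated} if $[a]_\xi=a$.

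\begin{definition}\label{def:system}
A \emph{system} $\s$ consists of:
\begin{itemize}
\item countable sets $X\subseteq Y\subseteq\omega_2$;
\item nonempty countable sets $Z$ and $S$, a set $E\subseteq Z\times S$, and second countable topologies on $Z$ and $E$;
\item equivalence relations $\equiv_\xi$ ($\xi\le\omega_2$) on $Z$ and on $S$, which we extend coordinatewise to $E$;
\item open sets $N_\xi\subseteq E$ for $\xi\in X$, and open sets $A_\xi\subseteq E$ for $\xi\in Y$.
\end{itemize}
Let $\pi\colon E\to Z$ be the first projection. Let $\sigma_\xi$ be the topology on $E$ with base the sets $\pi^{-1}(p)\cap r$, where $p\subseteq Z$ is open and $r\subseteq E$ is open and $\xi$-saturated. We require:
\begin{enumerate}[label=(S\arabic*), ref=S\arabic*]
\item\label{S1} $\equiv_\xi$ depends only on $X\cap\xi$ and becomes finer as $\xi$ increases, and $\equiv_{\omega_2}$ is equality.
\item\label{S2} $\pi$ is continuous and onto, and the section $a^s=\{z\mid(z,s)\in a\}$ is open for each open $a\subseteq E$ and $s\in S$.
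\item\label{S3} If $a\subseteq E$ is open, then so is $[a]_\xi$.
\item\label{S4} If $(z,s)\in E$ and $z'\equiv_\xi z$, then $(z',s')\in E$ for some $s'\equiv_\xi s$.
\item\label{S5} $N_\xi$ is $(\xi+1)$-saturated and $\sigma_\xi$-dense.
\item\label{S6} $A_\xi$ is $\xi$-saturated, and the nonempty sets $\rho(A_\xi)$ are dense in $\RO(E)$.
\end{enumerate}
\end{definition}

Informally, $E$ approximates $R$ and $Z$ approximates $P$. Two points are related by $\equiv_\xi$ if they carry the same information below $\xi$. The element $x_\xi$ will be the complement of $\rho(N_\xi)$, and \eqref{S5} says that it is new at stage $\xi$ even if all of $P$ is known. The sets $A_\xi$ only serve to attach ordinal names to elements of $\RO(E)$.

\begin{remark}\label{rem:names}
By \eqref{S1}, there are only countably many distinct relations $\equiv_\xi$, and every set is $\xi$-saturated when $X\subseteq\xi$. Hence the density requirement in \eqref{S6} can always be met by adding new ordinals on top of $Y$ to index a countable base. We will do so without further mention.
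\end{remark}

\begin{lemma}\label{lem:basic}
Let $\s$ be a system.
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{basic1} The map $\pi$ is open. If $p\subseteq Z$ is open, then $[p]_\xi$ is open and $\pi^{-1}([p]_\xi)=[\pi^{-1}(p)]_\xi$.
\item\label{basic2} If $\xi\le\eta$ and $O\in\sigma_\xi$, then $[O]_\eta\in\sigma_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{basic1}. We have $\pi[a]=\bigcup_s a^s$, so $\pi$ is open by \eqref{S2}. The equality is a restatement of \eqref{S4}. Together with \eqref{S3} it shows that $[p]_\xi$ is the image of an open set.

\eqref{basic2}. If $r$ is $\xi$-saturated, then $[\pi^{-1}(p)\cap r]_\eta=\pi^{-1}([p]_\eta)\cap r$.
\end{proof}

Put $R(\s)=\RO(E)$, and let $P(\s)$ be the image of $\pi^*\colon\RO(Z)\to\RO(E)$. This is a complete subalgebra of $R(\s)$, and $\overline{\rho(a)}=\rho(\pi^{-1}\pi[a])$ for each open $a\subseteq E$.

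\begin{definition}\label{def:morphism}
Let $\s,\s'$ be systems with $X\subseteq X'$ and $Y\subseteq Y'$. A \emph{morphism} $h\colon\s'\to\s$ consists of a continuous surjection $h\colon Z'\to Z$, a partial map $h$ from $S'$ to $S$, and a map $j\colon S\to S'$ such that $h\circ j$ is the identity. All three maps must preserve each $\equiv_\xi$. Let $D$ be the set of $(z,s)\in E'$ for which $h(s)$ is defined, and put $h(z,s)=(h(z),h(s))$ on $D$. We require:
\begin{enumerate}[label=(M\arabic*), ref=M\arabic*]
\item\label{M1} $D$ is open and dense in $E'$, and $h\colon D\to E$ is continuous and open.
\item\label{M2} If $z\in Z'$ and $(h(z),s)\in E$, then $(z,j(s))\in E'$.
\item\label{M3} If $e\in D$, $d\in E$, and $d\equiv_\xi h(e)$, then $d=h(e')$ for some $e'\in D$ with $e'\equiv_\xi e$.
\item\label{M4} $N'_\xi\cap D=h^{-1}(N_\xi)$ for $\xi\in X$, and $A'_\xi\cap D=h^{-1}(A_\xi)$ for $\xi\in Y$.
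\end{enumerate}
We write $\s'\le\s$ if there is a morphism $\s'\to\s$.
\end{definition}

Morphisms compose, so $\le$ is a preorder. By \eqref{M2}, $h\colon D\to E$ is onto.

\begin{lemma}\label{lem:morphism}
Let $h\colon\s'\to\s$ be a morphism.
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{mor1} If $z\in Z'$ and $y\equiv_\xi h(z)$, then $y=h(z')$ for some $z'\equiv_\xi z$.
\item\label{mor2} The complete embedding $h^*\colon R(\s)\to R(\s')$ depends only on $\s$ and $\s'$. It sends $\rho(N_\xi)$ to $\rho(N'_\xi)$, commutes with projections, and maps $P(\s)$ into $P(\s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{mor1}. Pick $s$ with $(h(z),s)\in E$, and by \eqref{S4} pick $t\equiv_\xi s$ with $(y,t)\in E$. Apply \eqref{M3} to $(z,j(s))$ and $(y,t)$.

\eqref{mor2}. By \eqref{M4}, $h^*$ sends $\rho(N_\xi)$ to $\rho(N_\xi')$ and $\rho(A_\xi)$ to $\rho(A'_\xi)$. By \eqref{S6}, the latter determines $h^*$. For open $a\subseteq E$, \eqref{M2} gives $\pi'[h^{-1}(a)]=h^{-1}(\pi[a])$, and so
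\[
D\cap\pi'^{-1}\pi'[h^{-1}(a)]=h^{-1}(\pi^{-1}\pi[a]).
\]
Applying $\rho$ shows that $h^*$ commutes with projections. The last assertion follows.
\end{proof}

Whenever $\s'\le\s$, we regard $R(\s)$ as a subalgebra of $R(\s')$.

\begin{lemma}\label{lem:bit}
Let $\s$ be a system and $Y\subseteq\delta<\omega_2$. There is $\s'\le\s$ with $\delta\in X'$ such that, for each $r\in R(\s)$, both $r\wedge\rho(N'_\delta)$ and $r\wedge\neg\rho(N'_\delta)$ have projection $\overline r$.
\end{lemma}

\begin{proof}
Let $X'=X\cup\{\delta\}$, $Z'=Z$, $S'=S\times2$, and $E'=E\times2$, where $2$ is discrete. Put $(s,i)\equiv_\xi(s',i')$ iff $s\equiv_\xi s'$ and either $\xi\le\delta$ or $i=i'$. Replace each $N_\xi$ and $A_\xi$ by its product with $2$, and let $N'_\delta=E\times\{0\}$ and $A'_\delta=\varnothing$. For $\xi\le\delta$, the $\sigma_\xi$-open subsets of $E'$ are the sets $O\times 2$ with $O\in\sigma_\xi$, which gives \eqref{S5}. The other axioms and the assertion about projections are clear. The morphism is given by $h(s,i)=s$ and $j(s)=(s,0)$.
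\end{proof}

\begin{theorem}\label{thm:limit}
Every sequence $\s_0\ge\s_1\ge\cdots$ has a lower bound $\s$ such that $\bigcup_nR(\s_n)$ is a dense subalgebra of $R(\s)$.
\end{theorem}

\begin{proof}
Fix morphisms $\s_{n+1}\to\s_n$, and let $h_{nm}\colon\s_m\to\s_n$ be their composites. We may assume that the maps $j$ are inclusions. They preserve and reflect each $\equiv_\xi$. Let $X$, $Y$, and $S$ be the unions of the $X_n$, $Y_n$, and $S_n$.

A \emph{thread} is a sequence $z=(z_n)$ with $z_n\in Z_n$ and $h_{nm}(z_m)=z_n$ for $n\le m$. Define $\equiv_\xi$ on threads coordinatewise. By surjectivity and Lemma~\ref{lem:morphism}\eqref{mor1}:
\begin{enumerate}[label=(\alph*)]
\item each element of $Z_m$ lies on a thread;
\item if $z$ is a thread and $y\equiv_\xi z_m$, then $y$ lies on a thread $z'\equiv_\xi z$.
\end{enumerate}
Closing off in countably many steps, we obtain a countable set $Z$ of threads within which (a) and (b) hold. For $s\in S_n$, put $(z,s)\in E$ iff $(z_n,s)\in E_n$. By \eqref{M1} and \eqref{M2}, this does not depend on $n$. Let $g_n(z)=z_n$, and let $g_n(s)=h_{nm}(s)$ for $s\in S_m$ whenever the latter is defined. By (a), $g_n$ maps a subset of $E$ onto $E_n$.

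The sets $g_n^{-1}(a)$, with $n<\omega$ and $a\subseteq E_n$ open, form a base for a second countable topology on $E$, because $g_n^{-1}(a)=g_m^{-1}(h_{nm}^{-1}(a))$ for $m\ge n$. We topologize $Z$ in the same way. Let $N_\xi$ be the union of the increasing sequence of sets $g_n^{-1}(N_\xi^{\s_n})$, taken over those $n$ with $\xi\in X_n$, and define $A_\xi$ similarly.

Each $g_n$ satisfies \eqref{M2} and \eqref{M4} by construction. It satisfies \eqref{M1} because $g_m$ is onto and $h_{nm}$ satisfies \eqref{M1} for each $m\ge n$. For \eqref{M3}, suppose that $d\equiv_\xi g_n(z,s)$, and choose $m\geq n$ with $s\in S_m$. There is $(y,t)\equiv_\xi(z_m,s)$ in $E_m$ with $h_{nm}(y,t)=d$. By (b), $y$ lies on some $z'\equiv_\xi z$ in $Z$, and $(z',t)$ is as required.

It remains to see that $\s$ is a system. Axiom \eqref{S1} is clear. Axioms \eqref{S2} and \eqref{S4}, and the saturation of the sets $N_\xi$ and $A_\xi$, are checked by passing to a stage that contains the finitely many elements of $S$ involved. From \eqref{M3} for the maps $g_m$ we obtain
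\[
[g_n^{-1}(a)]_\xi=\bigcup_{m\ge n}g_m^{-1}\bigl([h_{nm}^{-1}(a)]_\xi\bigr),
\]
which gives \eqref{S3}. It also shows that a nonempty $\sigma_\xi$-open subset of $E$ contains, for all large $m$, the $g_m$-preimage of a nonempty $\sigma_\xi$-open subset of $E_m$. This gives \eqref{S5}. Finally, $\bigcup_nR(\s_n)$ is dense by the choice of the base, and this gives \eqref{S6}.
\end{proof}

\section{Stable open sets}\label{sec:stable}

Throughout this section we fix a system. The letters $\xi,\zeta,\eta,\lambda$ range over $X\cup\{\omega_2\}$, and we write $\infty$ for $\omega_2$. The topologies $\sigma_\xi$ increase with $\xi$, and $\sigma_\infty$ is the topology of $E$. We will associate with each open set $W$ a $\sigma_\xi$-open set $L_\xi(W)$, to be thought of as the region over which $W$ is large at level $\xi$.

\begin{definition}
A \emph{preflag starting at $\lambda$} is a sequence $V=(V_\zeta)_\zeta$ of sets $V_\zeta\in\sigma_\zeta$ that are empty for $\zeta<\lambda$ and decreasing for $\zeta\ge\lambda$. It is a \emph{flag} if $V_\infty$ is $\sigma_\zeta$-dense in $V_\zeta$ for each $\zeta\geq\lambda$. It is an \emph{$\eta$-preflag} if $\lambda\le\eta$, each $V_\zeta$ is $\eta$-saturated, and $V_\eta=V_\infty$. An \emph{$\eta$-flag} is an $\eta$-preflag that is a flag.
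\end{definition}

We intersect preflags termwise. If some term of a flag $V$ is nonempty, then $V_\infty\neq\varnothing$, and we call $V$ \emph{nonempty}. There are two basic kinds of flags. For $O\in\sigma_\lambda$, the \emph{constant flag} $\langle O,\lambda\rangle$ starts at $\lambda$ and equals $O$ from there on. For $\zeta\in X$, the flag $N^\zeta$ equals $E$ at all levels $\le\zeta$ and equals $N_\zeta$ at all levels $>\zeta$.

\begin{definition}
An \emph{$\eta$-filter} is a set of $\eta$-flags that is closed under finite intersections and contains all constant $\eta$-flags and all $N^\zeta$ with $\zeta<\eta$.
\end{definition}

\begin{lemma}\label{lem:filters}
There are maximal $\eta$-filters $\F_\eta$ such that $\F_\zeta\subseteq\F_\eta$ whenever $\zeta\le\eta$.
\end{lemma}

\begin{proof}
We use recursion on $\eta$. The set $\bigcup_{\zeta<\eta}\F_\zeta$ consists of $\eta$-flags and is closed under binary intersections. It contains each required $N^\zeta$, except possibly when $\zeta$ is the immediate predecessor of $\eta$. In that case each member $V$ of the union is a $\zeta$-flag, so $V_\infty\in\sigma_\zeta$, and $V\cap N^\zeta$ is a flag by \eqref{S5}. Moreover, the intersection of a flag with a constant flag is a flag. Thus, the union is contained in an $\eta$-filter, and hence in a maximal one by Zorn's lemma.
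\end{proof}

We fix such filters $\F_\eta$ for the rest of the section.

\begin{lemma}\label{lem:max}
Let $H$ be an $\eta$-preflag. Suppose that $H_\zeta\cap V_\zeta\ne\varnothing$ implies $H_\infty\cap V_\infty\ne\varnothing$ for all $V\in\F_\eta$ and $\zeta\le\eta$. Then $H\in\F_\eta$.
\end{lemma}

\begin{proof}
By maximality, it is enough to show that $H\cap V$ is a flag for each $V\in\F_\eta$. Let $\zeta\le\eta$, and let $O\in\sigma_\zeta$ meet $H_\zeta\cap V_\zeta$. By Lemma~\ref{lem:basic}\eqref{basic2}, $V\cap\langle[O]_\eta,\zeta\rangle\in\F_\eta$. Therefore, $H_\infty\cap V_\infty$ meets $[O]_\eta$. Being $\eta$-saturated, it meets $O$.
\end{proof}

\begin{lemma}\label{lem:decide}
Let $U^0,U^1$ be $\eta$-saturated open sets with dense union. For $c=0,1$ put
\[
O^c_\zeta=\bigcup\{V_\zeta\mid V\in\F_\eta,\ V_\infty\subseteq U^c\}.
\]
Then $O^0_\xi\cup O^1_\xi$ is $\sigma_\xi$-dense for each $\xi\le\eta$.
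\end{lemma}

\begin{proof}
Suppose that this fails for $\xi$. Put $Q_\zeta=\varnothing$ for $\zeta<\xi$. For $\zeta\ge\xi$, recursively let $Q_\zeta$ be the largest $\sigma_\zeta$-open set that is disjoint from $O^0_\zeta\cup O^1_\zeta$ and is contained in $Q_{\zeta'}$ for all $\xi\le\zeta'<\zeta$. Then $Q_\xi\ne\varnothing$. Since $\langle U^c,\eta\rangle\in\F_\eta$, we have $Q_\zeta=\varnothing$ for $\zeta\geq\eta$. By Lemma~\ref{lem:basic}\eqref{basic2}, each $Q_\zeta$ is $\eta$-saturated.

Call a nonempty $V\in\F_\eta$ an \emph{exit of color $c$} if $V_\infty\subseteq U^c$, $V$ starts at some $\lambda>\xi$, and $V_\lambda\subseteq Q_\zeta$ for all $\xi\le\zeta<\lambda$.

\begin{claim}\label{claim:exit}
If $V\in\F_\eta$ and $V_\zeta\cap Q_\zeta\ne\varnothing$ for some $\zeta$, then there is an exit $V'$ with $V'_\infty\subseteq V_\infty$.
\end{claim}

\begin{proof}[Proof of claim]
Intersecting $V$ with $\langle Q_\zeta,\zeta\rangle$, we may assume that $\varnothing\ne V_\zeta\subseteq Q_\zeta$. Since $V_\eta\ne\varnothing=Q_\eta$, there is a least $\lambda>\zeta$ with $V_\lambda\not\subseteq Q_\lambda$, and $\lambda\le\eta$. Then $V_\lambda\subseteq Q_{\zeta'}$ for all $\xi\le\zeta'<\lambda$. By the definition of $Q_\lambda$, the set $V_\lambda$ meets $O^c_\lambda$ for some $c$. Thus, it meets $V''_\lambda$ for some $V''\in\F_\eta$ with $V''_\infty\subseteq U^c$. Take $V'=V\cap V''\cap\langle E,\lambda\rangle$.
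\end{proof}

For $c=0,1$ put
\[
H^c_\zeta=Q_\zeta\cup\bigcup\{V_\zeta\mid V\text{ is an exit of color }c\}.
\]
By the definition of an exit, $H^c$ is an $\eta$-preflag starting at $\xi$, and $H^c_\infty\subseteq U^c$.

If the exit in Claim~\ref{claim:exit} can always be chosen of color $0$, let $c=0$ and $C=\langle E,\xi\rangle$. Otherwise, let $c=1$, and let $C\in\F_\eta$ be a flag to which the claim applies and for which no exit of color $0$ can be chosen. In both cases $C_{\zeta_0}\cap Q_{\zeta_0}\ne\varnothing$ for some $\zeta_0$. Moreover, whenever the claim applies to a flag $V\cap C$ with $V\in\F_\eta$, it yields an exit of color $c$.

We apply Lemma~\ref{lem:max} to $H=H^c\cap C$. Let $V\in\F_\eta$ and $H_\zeta\cap V_\zeta\ne\varnothing$. Then $(V\cap C)_\zeta$ meets either $Q_\zeta$ or $V'_\zeta$ for some exit $V'$ of color $c$. In the first case, $(V\cap C)_\infty$ contains the last term of an exit of color $c$. In the second, $V\cap C\cap V'$ is a nonempty flag. Either way, $H_\infty\cap V_\infty\ne\varnothing$.

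Hence $H\in\F_\eta$, and so $H_{\zeta_0}\subseteq O^c_{\zeta_0}$. This is impossible, since $H_{\zeta_0}$ meets $Q_{\zeta_0}$.
\end{proof}

\begin{definition}
For open $W\subseteq E$, let $L_\xi(W)$ be the $\sigma_\xi$-interior of the $\sigma_\xi$-closure of
\[
\bigcup\{V_\xi\mid V\in\F_\infty,\ V_\infty\subseteq W\}.
\]
We call $W$ \emph{stable} if $W\subseteq L_\xi(W)$ for all $\xi$.
\end{definition}

\begin{proposition}\label{prop:L}
The operators $L_\xi$ have the following properties.
\begin{enumerate}[label=\normalfont(L\arabic*), ref=L\arabic*]
\item\label{L1} $L_\xi(\varnothing)=\varnothing$ and $L_\xi(W\cap W')=L_\xi(W)\cap L_\xi(W')$.
\item\label{L2} $O\subseteq L_\xi(O)$ for $O\in\sigma_\xi$.
\item\label{L3} $L_\xi(N_\zeta)=E$ for $\xi\le\zeta\in X$.
\item\label{L4} $[L_\xi(W)]_\eta\subseteq L_\xi([W]_\eta)$ for $\xi\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first three hold because $\F_\infty$ consists of flags, is closed under finite intersections, and contains $\langle O,\xi\rangle$ and $N^\zeta$.

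For \eqref{L4}, let $U^0=[W]_\eta$ and $U^1=\Int(E\setminus U^0)$. Both are open and $\eta$-saturated by \eqref{S3}. Let $O^0_\xi,O^1_\xi$ be as in Lemma~\ref{lem:decide}. Since $\F_\eta\subseteq\F_\infty$, we have $O^c_\xi\subseteq L_\xi(U^c)$. By \eqref{L1}, $O^1_\xi$ is disjoint from $L_\xi(W)$. Being $\eta$-saturated, it is also disjoint from $[L_\xi(W)]_\eta$. The latter set is $\sigma_\xi$-open by Lemma~\ref{lem:basic}\eqref{basic2}. By Lemma~\ref{lem:decide}, it therefore lies in the $\sigma_\xi$-closure of $O^0_\xi$, and hence in $L_\xi(U^0)$.
\end{proof}

The next theorem says that every increasing sequence of open sets has a gap on some stable set.

\begin{theorem}\label{thm:gap}
Let $\varnothing\ne U_0\subseteq U_1\subseteq\cdots$ be open subsets of $E$. Then there are $n$ and a stable set $W$ such that $\varnothing\ne W\cap U_n=W\cap U_{n+1}$.
\end{theorem}

\begin{proof}
Consider the nonempty flags $V\in\F_\infty$ such that $V_\infty\subseteq U_n$ for some $n$. The flag $\langle U_0,\infty\rangle$ is one of them. Choose such $V$ and $n$ for which the starting level $\lambda$ of $V$ is least. Let $W$ be the union of $V_\infty$ and of all sets $V'_\infty$, where $V'\in\F_\infty$ starts below $\lambda$ and $V'_\infty\cap U_{n+1}=\varnothing$. Then $W\cap U_n=W\cap U_{n+1}=V_\infty\ne\varnothing$.

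If $\xi\ge\lambda$, then each flag $V'$ used in this union, including $V$, satisfies $V'_\infty\subseteq V'_\xi\subseteq L_\xi(W)$. If $\xi<\lambda$, apply Lemma~\ref{lem:decide} with $\eta=\infty$, $U^0=U_{n+1}$, and $U^1=\Int(E\setminus U_{n+1})$. By the minimality of $\lambda$, we have $O^0_\xi=\varnothing$. Thus, $O^1_\xi$ is $\sigma_\xi$-dense, and so $L_\xi(W)=E$. Consequently, $W$ is stable.
\end{proof}

\section{Amalgams of twin systems}\label{sec:amalgam}

\begin{definition}\label{def:twins}
Systems $\s_1,\s_2$ are \emph{twins} if they have the same set $S$ and the same spaces $Z$ and $E$, and the following hold.
\begin{enumerate}
\item $Y_1\cap Y_2<Y_1\setminus Y_2<Y_2\setminus Y_1$, and $X_1\not\subseteq Y_2$.
\item There is an order isomorphism $\varphi\colon Y_1\to Y_2$ with $\varphi[X_1]=X_2$ such that, for $\xi\in Y_1$, the objects $\equiv_\xi$, $A_\xi$, $N_\xi$ of $\s_1$ are the objects $\equiv_{\varphi(\xi)}$, $A_{\varphi(\xi)}$, $N_{\varphi(\xi)}$ of $\s_2$.
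\end{enumerate}
If $\alpha=\min(X_1\setminus Y_2)$ and $\beta=\varphi(\alpha)$, we say that the twins \emph{split at} $(\alpha,\beta)$.
\end{definition}

The aim of this section is to prove the following theorem. For $u\in\RO(E)$, we write $u^{(i)}$ for $u$ regarded as an element of $R(\s_i)$.

\begin{theorem}\label{thm:amalgam}
Let $\s_1,\s_2$ be twins that split at $(\alpha,\beta)$.
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{am1} There is a system $\s'\le\s_1,\s_2$.
\item\label{am2} Let $\varnothing\ne u_0\subseteq u_1\subseteq\cdots$ be regular open subsets of $E$ disjoint from the set $N_\alpha$ of $\s_1$. Then there are $\s'\le\s_1,\s_2$, $n<\omega$, and a nonzero $q\in P(\s')$ such that
\[
q\le\overline{u_0^{(1)}\wedge u_n^{(2)}}\qquad\text{and}\qquad q\wedge u_1^{(1)}\wedge u_{n+1}^{(2)}\le u_0^{(1)}\wedge u_n^{(2)}.
\]
\end{enumerate}
\end{theorem}

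We first add auxiliary points to $N_\alpha$. We then form a fiber product $\s^*$ of the twins. Finally, we modify $\s^*$ so that an open subset of the base forces all points above it into a prescribed stable set.

\begin{lemma}\label{lem:plus}
Let $\s$ be a system and $\alpha\in X$. There is $\s^+\le\s$ with the same $X$, $Y$, and $Z$ such that $E$ is a dense open subspace of $E^+$, the morphism is the identity on $E$, and $S^+$ has an operation $s\mapsto s^\circ$ with the following properties.
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{plus1} $s^\circ\equiv_\alpha s$, and $s^\circ=t^\circ$ iff $s\equiv_\alpha t$.
\item\label{plus2} If $(z,s)\in E^+$, then $(z,s^\circ)\in N^+_\alpha$.
\item\label{plus3} If $\xi>\alpha$, then $s^\circ$ is $\equiv_\xi$-equivalent only to itself.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $S$ one new element for each $\equiv_\alpha$-class. For $s\in S$, let $s^\circ$ be the new element corresponding to the class of $s$, and let $s^{\circ\circ}=s^\circ$. For $\xi\le\alpha$, put $s^\circ$ into the $\equiv_\xi$-class of $s$. For $\xi>\alpha$, make it a class of its own. For $O\in\sigma_\alpha$, let $O^\circ=\{(z,s^\circ)\mid(z,s)\in O\}$, and put $E^+=E\cup E^\circ$. Declare open the sets
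\[
a\cup O^\circ,\qquad\text{where $a\subseteq E$ is open, $O\in\sigma_\alpha$, and $O\cap N_\alpha\subseteq a$}.
\]
Whether a point $(z,s)\in E$ lies in $O\in\sigma_\alpha$ depends only on $z$ and $s^\circ$. Hence $O\mapsto O^\circ$ preserves unions and finite intersections, and we obtain a second countable topology. The subspace $E$ is open, and it is dense by \eqref{S5}.

Axioms \eqref{S1} and \eqref{S4} are immediate. So is \eqref{S2}, since the section of $O^\circ$ at $s^\circ$ is $\bigcup\{O^t\mid t\in S,\ t\equiv_\alpha s\}$. We verify \eqref{S3}. If $\xi\le\alpha$, then the saturation of $a\cup O^\circ$ is $r\cup r^\circ$, where $r=[a\cup O]_\xi$ is computed in $E$. If $\xi>\alpha$, then by \eqref{S4} the saturation is $[a]_\xi\cup([O]_\xi)^\circ$. This set is open because $[O]_\xi\in\sigma_\alpha$ and $[O]_\xi\cap N_\alpha=[O\cap N_\alpha]_\xi\subseteq[a]_\xi$.

Let $N^+_\alpha=N_\alpha\cup E^\circ$. If $r$ is $N_\xi$ with $\xi<\alpha$, or $A_\xi$ with $\xi\le\alpha$, replace it by $r\cup r^\circ$. Leave the remaining $N_\xi$ and $A_\xi$ unchanged. These sets are open and have the required saturation. A nonempty $\sigma_\xi$-open subset of $E^+$ meets $E$ in a nonempty $\sigma_\xi$-open subset of $E$, so \eqref{S5} holds. Axiom \eqref{S6} holds since $E$ is dense. The identity maps of $Z$ and $S$ form a morphism $\s^+\to\s$ with $D=E$.
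\end{proof}

Applying this construction to $\s_1$ at $\alpha$ and to $\s_2$ at $\beta$ gives twins again. The regularizations in $E^+$ of the sets $u_n$ are disjoint from $N_\alpha^+$. We may therefore assume from now on that $S$ has an operation $s\mapsto s^\circ$ as in Lemma~\ref{lem:plus}.

Write $\equiv^i_\xi$ for the relations of $\s_i$, and write $\sim$ for $\equiv^1_\alpha$, which is also $\equiv^2_\beta$. By \eqref{S1}, the relations $\equiv^1_\xi$ and $\equiv^2_\xi$ coincide for $\xi\le\alpha$, the relation $\equiv^2_\xi$ is $\sim$ for $\alpha\le\xi\le\beta$, and $\equiv^1_\xi$ is equality for $\xi\ge\beta$. Let
\begin{align*}
Z^*&=\{(z_1,z_2)\in Z^2\mid z_1\sim z_2\},\\
S^*&=\{(s_1,s_2)\in S^2\mid s_1\sim s_2\},\\
E^*&=\{(e_1,e_2)\in E^2\mid e_1\sim e_2\},
\end{align*}
where $E^*$ is viewed as a subset of $Z^*\times S^*$. We write $a\otimes b$ for the trace of $a\times b$ on $Z^*$ or $E^*$, and give these two sets the topologies induced by the product topologies. Let $\equiv_\xi$ be $\equiv^1_\xi$ on the first coordinate and $\equiv^2_\xi$ on the second. For $\xi\le\beta$, it is determined by the first coordinate alone.

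Put $X^*=X_1\cup X_2$. A distinguished set $a=N_\xi$ or $a=A_\xi$ of $\s_1$ is replaced by $a\otimes E$, and one of $\s_2$ by $E\otimes a$. For $\xi\in Y_1\cap Y_2$ the two rules agree, since $a$ is then $\sim$-saturated.

\begin{lemma}\label{lem:star}
These data form a system $\s^*$. The coordinate maps $E^*\to E$ are continuous and open, and they satisfy \eqref{M3} with respect to $\s_1$ and $\s_2$.
\end{lemma}

\begin{proof}
The first coordinate map sends $a\otimes b$ onto $a\cap[b]_\sim$, so it is open, and similarly for the second. For \eqref{M3}, let $(e_1,e_2)\in E^*$ and $d\equiv^i_\xi e_i$. If $i=1$, use $(d,d)$ when $\xi\le\beta$, and note that $d=e_1$ otherwise. If $i=2$, use $(d,d)$ when $\xi\le\alpha$, and $(e_1,d)$ otherwise.

Axiom \eqref{S1} is clear. For \eqref{S4}, if $\xi\ge\beta$, apply \eqref{S4} in the second coordinate. If $\xi\le\beta$, apply it in the first coordinate, and then complete the resulting point to a pair by \eqref{S4} for $\sim$. Such a completion also shows that $\pi$ is onto, and the rest of \eqref{S2} is clear. Axiom \eqref{S3} follows from
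\[
[a\otimes b]_\xi=
\begin{cases}
\bigl[a\cap[b]_\sim\bigr]^1_\xi\otimes E&\text{if }\xi\le\beta,\\[2pt]
a\otimes[b]^2_\xi&\text{if }\xi\ge\beta.
\end{cases}
\]
This formula also describes the saturated open sets, and we use it to verify \eqref{S5}. For $\xi\in X_1$, a basic $\sigma_\xi$-open set has the form $O\otimes\pi^{-1}(p)$, where $O$ is $\sigma_\xi$-open in $\s_1$. Its first projection $O\cap\pi^{-1}([p]_\sim)$ is $\sigma_\xi$-open in $\s_1$, so it meets $N_\xi$ if it is nonempty. For $\xi\in X_2\setminus X_1$, a basic $\sigma_\xi$-open set has the form $a\otimes O$, where $O$ is $\sigma_\xi$-open in $\s_2$. The same argument applies to its second projection $O\cap[a]_\sim$.
\end{proof}

From now on, $N_\xi$ and $L_\xi$ refer to $\s^*$. Let $M\subseteq S^*$ be the set of all pairs $(s,s^\circ)$ and $(s^\circ,s)$. Lemma~\ref{lem:plus} has the following consequences.

\begin{remark}\label{rem:M}
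\hfill
\begin{enumerate}[ref=\arabic*]
\item\label{Ma} Each $(z,s)\in E^*$ with $s\in M$ lies in $N_\alpha\cup N_\beta$.
\item\label{Mb} $M$ is $\xi$-saturated for $\xi>\beta$.
\item\label{Mc} The maps $j_1(s)=(s,s^\circ)$ and $j_2(s)=(s^\circ,s)$ send $\equiv^1_\xi$ and $\equiv^2_\xi$, respectively, into $\equiv_\xi$. If $z=(z_1,z_2)\in Z^*$ and $(z_i,s)\in E$, then $(z,j_i(s))\in E^*$ by \eqref{S4}.
\item\label{Md} If $(z,s)\in E^*$, then $(z,m)\in E^*$ for some $m\in M$ with $m\equiv_\beta s$. Indeed, for $s=(s_1,s_2)$ take $m=j_1(s_1)$.
\end{enumerate}
\end{remark}

Fix a stable set $\Omega\subseteq E^*$ containing $N_\alpha\cup N_\beta$. We define a system $\s'$ with $X'=X^*$ and $S'=S^*$, keeping the relations on $S^*$. Let
\begin{align*}
Z'&=\{(z,k)\mid z\in Z^*,\ k\subseteq S^*\text{ is finite, and }\{z\}\times k\subseteq E^*\},\\
E'&=\{(z,k,s)\mid(z,k)\in Z',\ (z,s)\in E^*,\text{ and }s\in k\cup M\},\\
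T&=\{(z,k)\in Z'\mid\{z\}\times k\subseteq\Omega\}.
\end{align*}
Put $(z,k)\equiv_\xi(y,l)$ iff $z\equiv_\xi y$ and either $\xi\le\beta$ or $[k]_\xi=[l]_\xi$. Define $f\colon E'\to E^*$ by $f(z,k,s)=(z,s)$. The distinguished sets of $\s'$ are the $f$-preimages of those of $\s^*$. By Remark~\ref{rem:M}\eqref{Ma},
\begin{equation}\label{eq:T}
\pi^{-1}(T)\subseteq f^{-1}(\Omega).
\end{equation}

Fix countable bases of $Z^*$ and $E^*$. Let $\B_Z$ be the least family of subsets of $Z'$ that is closed under finite intersections and all saturations, and contains $T$, the sets $\{(z,k)\mid t\in k\}$ for $t\in S^*$, and the sets $\{(z,k)\mid z\in p\}$ for basic $p\subseteq Z^*$. Let $\B_E$ be the least family of subsets of $E'$ that is closed under the same operations, and contains $\pi^{-1}(p)$ for $p\in\B_Z$ and $f^{-1}(a)$ for basic $a\subseteq E^*$. These families are countable, and we take them as bases of $Z'$ and $E'$. The maps between the total spaces are as follows.
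\[
\begin{tikzcd}
 & E' \arrow[d, "f"] \arrow[dl, "h_1"'] \arrow[dr, "h_2"] & \\
E & E^* \arrow[l] \arrow[r] & E
\end{tikzcd}
\]

\begin{lemma}\label{lem:S14}
$\s'$ satisfies \eqref{S1}--\eqref{S4}.
\end{lemma}

\begin{proof}
Axioms \eqref{S1} and \eqref{S3} hold by construction. For \eqref{S4}, let $(z,k,s)\in E'$ and $(y,l)\equiv_\xi(z,k)$. If $\xi>\beta$ and $s\in k$, then $s$ is equivalent to an element of $l$. Otherwise, take $t\equiv_\xi s$ with $(y,t)\in E^*$. If $\xi>\beta$, then $t\in M$ by Remark~\ref{rem:M}\eqref{Mb}. If $\xi\le\beta$, we may replace $t$ by an element of $M$ by Remark~\ref{rem:M}\eqref{Md}.

The map $\pi$ is continuous by construction and onto by Remark~\ref{rem:M}\eqref{Md}. We show by induction on $a\in\B_E$ that its sections are open. The section $(E')^s$ is $\{(z,k)\mid z\in(E^*)^s\}$ if $s\in M$, and is $\{(z,k)\mid s\in k\}$ otherwise. It follows that the generators of $\B_E$ have open sections. Intersections are immediate, and for saturations we have
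\[
([a]_\xi)^s=(E')^s\cap\bigcup_{t\equiv_\xi s}[a^t]_\xi .\qedhere
\]
\end{proof}

To compare $E'$ with $E^*$, for $a\subseteq E'$ and finite $k\subseteq S^*$ we put
\[
a\langle k\rangle=\{(y,t)\in E^*\mid(y,k\cup\{t\},t)\in a\}.
\]
The operation $a\mapsto a\langle k\rangle$ preserves intersections. The set $E'\langle k\rangle$ consists of those $(y,t)\in E^*$ for which $\{y\}\times k\subseteq E^*$. By \eqref{S2}, it is the preimage of an open subset of $Z^*$.

\begin{lemma}\label{lem:shadow}
Let $(z,k,s)\in a\subseteq E'$ and $\xi\in X^*$.
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{sh1} If $a$ is open, then $(z,s)\in\Int a\langle k\rangle$.
\item\label{sh2} If $a$ is $\sigma_\xi$-open, then $(z,s)\in L_\xi(\Int a\langle k\rangle)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first observe that, for $b\subseteq E'$ and $(z,k)\equiv_\eta(y,l)$,
\begin{equation}\label{eq:key}
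[\Int b\langle l\rangle]_\eta\cap E'\langle k\rangle\subseteq\Int\bigl([b]_\eta\langle k\rangle\bigr).
\end{equation}
Indeed, let $(z',t)\in E'\langle k\rangle$ be $\equiv_\eta$-equivalent to $(y',t')\in b\langle l\rangle$. Then $(z',k\cup\{t\},t)$ is $\equiv_\eta$-equivalent to $(y',l\cup\{t'\},t')\in b$. Since the left side of \eqref{eq:key} is open, the inclusion follows.

Next we compute $a\langle k\rangle$ for the generators, assuming that $(z,k,s)\in a$.
\begin{enumerate}[label=(\roman*)]
\item If $a=f^{-1}(b)$ with $b$ open, then $a\langle k\rangle=b\cap E'\langle k\rangle$. This covers the preimages of the sets $\{(y,l)\mid y\in p\}$.
\item If $a$ is the preimage of $\{(y,l)\mid t\in l\}$, then $a\langle k\rangle=E'\langle k\rangle$.
\item If $a=\pi^{-1}(T)$, then $a\langle k\rangle=\Omega\cap\pi^{-1}\bigl(\bigcap_{t\in k}\Omega^t\bigr)$. This set contains $(z,s)$ by \eqref{eq:T}.
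\end{enumerate}

\eqref{sh1}. We may assume that $a\in\B_E$. By \eqref{S4}, $\pi^{-1}$ commutes with saturations. Hence $\B_E$ is generated by sets of types (i)--(iii), for which the assertion holds. It is preserved by intersections. Let $a=[b]_\eta$, and pick $(y,l,t)\in b$ that is $\equiv_\eta$-equivalent to $(z,k,s)$. By induction, $(y,t)\in\Int b\langle l\rangle$. Therefore, $(z,s)$ lies in the left side of \eqref{eq:key}.

\eqref{sh2}. First let $a=[b]_\eta$, where $b$ is open and $\eta\le\xi$. Pick $(y,l,t)$ as above. By \eqref{sh1}, the left side of \eqref{eq:key} contains $(z,s)$. It is $\sigma_\xi$-open, so the assertion follows from \eqref{L2}. In particular, the assertion holds for all $\xi$-saturated open sets.

By \eqref{L1}, it is left to treat $a=\pi^{-1}(p)$, and we use induction on $p\in\B_Z$. If $p$ is a generator other than $T$, then $a\langle k\rangle$ is the preimage of an open subset of $Z^*$, and \eqref{L2} applies. If $p=T$, we use (iii), \eqref{L1}, \eqref{L2}, and the stability of $\Omega$. Intersections are handled by \eqref{L1}. Finally, let $p=[p']_\eta$, so that $a=[b]_\eta$ for $b=\pi^{-1}(p')$. We may assume that $\eta\in X^*\cup\{\omega_2\}$, and by the previous paragraph that $\eta>\xi$. Pick $(y,l,t)\in b$ that is $\equiv_\eta$-equivalent to $(z,k,s)$. By induction and \eqref{L4},
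\[
(z,s)\in\bigl[L_\xi(\Int b\langle l\rangle)\bigr]_\eta\subseteq L_\xi\bigl([\Int b\langle l\rangle]_\eta\bigr).
\]
Also $(z,s)\in L_\xi(E'\langle k\rangle)$ by \eqref{L2}. Now \eqref{L1} and \eqref{eq:key} complete the proof.
\end{proof}

\begin{proposition}\label{prop:prime}
$\s'$ is a system and $\s'\le\s_1,\s_2$.
\end{proposition}

\begin{proof}
The map $f$ is continuous and preserves each $\equiv_\xi$, so the distinguished sets are open and have the required saturation. In view of Lemma~\ref{lem:S14} and Remark~\ref{rem:names}, only the density in \eqref{S5} is left. Let $a\subseteq E'$ be $\sigma_\xi$-open and $(z,k,s)\in a$. By Lemma~\ref{lem:shadow}\eqref{sh2}, \eqref{L3}, and \eqref{L1}, we have $(z,s)\in L_\xi(N_\xi\cap\Int a\langle k\rangle)$. Since $L_\xi(\varnothing)=\varnothing$, there is $(y,t)\in N_\xi\cap a\langle k\rangle$. Then $(y,k\cup\{t\},t)\in a\cap f^{-1}(N_\xi)$.

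Define $h_i\colon\s'\to\s_i$ by forgetting $k$ and taking $i$-th coordinates, with $j_i$ as in Remark~\ref{rem:M}\eqref{Mc}. Then $D=E'$, and \eqref{M2} and \eqref{M4} hold. Since $a\langle k\rangle\subseteq f[a]$, Lemma~\ref{lem:shadow}\eqref{sh1} shows that $f$ is open. Together with Lemma~\ref{lem:star}, this gives \eqref{M1}.

By Lemma~\ref{lem:star}, for \eqref{M3} it is enough to do the following: given $(z,k,s)\in E'$ and $(y,t)\equiv_\xi(z,s)$ in $E^*$, find $l$ such that $(y,l,t)\in E'$ and $(y,l)\equiv_\xi(z,k)$. If $\xi\le\beta$, take $l=\{t\}$. If $\xi>\beta$, use \eqref{S4} to choose for each $s'\in k$ some $t'\equiv_\xi s'$ with $(y,t')\in E^*$, taking $t'=t$ if $s'=s$. Let $l$ be the set of the chosen elements. If $s\in k$, then $t\in l$. Otherwise $s\in M$, and so $t\in M$ by Remark~\ref{rem:M}\eqref{Mb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
\eqref{am1}. Apply Proposition~\ref{prop:prime} with $\Omega=E^*$.

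\eqref{am2}. The sets $U_n=u_0\otimes u_n$ are open and increasing, and $U_0$ contains $(e,e)$ for each $e\in u_0$. Let $n$ and $W$ be given by Theorem~\ref{thm:gap} for $\s^*$, and put
\[
\Omega=N_\alpha\cup N_\beta\cup\bigl(W\cap(u_0\otimes E)\bigr).
\]
If $\xi\le\beta$, then $L_\xi(\Omega)\supseteq L_\xi(N_\beta)=E^*$ by \eqref{L3}. If $\xi>\beta$, then $N_\alpha$, $N_\beta$, and $u_0\otimes E$ are open and $\xi$-saturated, so $\Omega\subseteq L_\xi(\Omega)$ by \eqref{L1}, \eqref{L2}, and the stability of $W$. Thus, $\Omega$ is stable. Let $\s'$ be the corresponding system.

The set $u_1\otimes u_{n+1}$ is disjoint from $N_\alpha\cup N_\beta$. Therefore,
\begin{equation}\label{eq:gap}
\Omega\cap(u_1\otimes u_{n+1})\subseteq W\cap U_{n+1}\subseteq U_n.
\end{equation}
Let $p=T\cap\pi[f^{-1}(U_n)]$ and $q=\rho(\pi^{-1}(p))\in P(\s')$. There is a point $(z,s)\in W\cap U_n\subseteq\Omega$, and then $(z,\{s\})\in p$. Hence $q\ne0$. Since $u_l^{(1)}\wedge u_m^{(2)}=\rho(f^{-1}(u_l\otimes u_m))$ for all $l,m$, the first required inequality follows from the definition of $p$, and the second from \eqref{eq:T} and \eqref{eq:gap}.
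\end{proof}

\section{The generic algebra}\label{sec:generic}

In this section the ground model $\mathbf V$ satisfies $\CH$. Let $\Sys$ be the set of systems with $Z,S\subseteq\omega$, preordered by $\le$. Every system is equivalent in the preorder to one of these, and $|\Sys|=\aleph_2$.

\begin{lemma}\label{lem:delta}
Let $I\subseteq\omega_2$ be a stationary set of ordinals of cofinality $\omega_1$. For $\alpha\in I$, let $\s_\alpha\in\Sys$ satisfy $X_\alpha\not\subseteq\alpha$, and let $\vec u_\alpha$ be an $\omega$-sequence of subsets of $E_\alpha$. Then there are $\alpha<\beta$ in $I$ such that $\s_\alpha,\s_\beta$ are twins and $\vec u_\alpha=\vec u_\beta$. If $\gamma\in X_\gamma$ for all $\gamma\in I$, we may also require that they split at $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
By Fodor's lemma and $\aleph_1^{\aleph_0}=\aleph_1$, we may shrink $I$ so that $Y_\alpha\cap\alpha$ is constant. After replacing $Y_\alpha$ by its order type, the pair $(\s_\alpha,\vec u_\alpha)$ is coded by a real, because the topologies are second countable. By $\CH$, we may shrink $I$ so that the code is constant too. Now choose $\alpha<\beta$ in $I$ with $Y_\alpha\subseteq\beta$.
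\end{proof}

\begin{lemma}\label{lem:cc}
$\Sys$ is countably closed and has the $\aleph_2$-chain condition. Hence it adds no $\omega$-sequences of elements of $\mathbf V$, and it preserves cardinals and $\CH$.
\end{lemma}

\begin{proof}
Countable closure is Theorem~\ref{thm:limit}. Given $\aleph_2$ conditions, index them by the ordinals $\alpha<\omega_2$ of cofinality $\omega_1$, and use Lemma~\ref{lem:bit} to extend them so that $X_\alpha\not\subseteq\alpha$. By Lemma~\ref{lem:delta} and Theorem~\ref{thm:amalgam}\eqref{am1}, two of the extensions are compatible.
\end{proof}

Let $\Gamma$ be $\Sys$-generic over $\mathbf V$. By Lemma~\ref{lem:morphism}\eqref{mor2}, we may form the directed unions
\[
R=\bigcup_{\s\in\Gamma}R(\s),\qquad P=\bigcup_{\s\in\Gamma}P(\s),\qquad X_\Gamma=\bigcup_{\s\in\Gamma}X^{\s},
\]
and define $x_\alpha=\neg\rho(N_\alpha)\in R$ for $\alpha\in X_\Gamma$.

\begin{lemma}\label{lem:R}
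In $\mathbf V[\Gamma]$, the algebra $R$ is complete and ccc, $|R|\le\aleph_2$, and $P$ is a complete subalgebra of $R$. The projection of $r\in R$ can be computed in any $R(\s)$ that contains $r$.
\end{lemma}

\begin{proof}
Let $\s_0$ force that $\dot{\mathcal A}$ is a maximal antichain of $R$. Each $R(\s)$ has a countable dense subset. Using countable closure, we can therefore choose $\s_0\ge\s_1\ge\cdots$ and countable sets $\mathcal A_n\subseteq R(\s_{n+1})$ such that $\s_{n+1}$ forces $\mathcal A_n\subseteq\dot{\mathcal A}$, and each nonzero element of $R(\s_n)$ meets a member of $\mathcal A_n$. Let $\s$ be the lower bound given by Theorem~\ref{thm:limit}. Then $\bigcup_n\mathcal A_n$ has join $1$ in $R(\s)$, and hence in $R(\s')$ for every $\s'\le\s$. Thus, $\s$ forces $\dot{\mathcal A}=\bigcup_n\mathcal A_n$. This proves that $R$ is ccc.

By countable closure, each countable subset of $R$ lies in some $R(\s)$ with $\s\in\Gamma$, and its join there is its join in $R$. Being ccc and countably complete, $R$ is complete. The bound on $|R|$ is clear. By Lemma~\ref{lem:morphism}\eqref{mor2}, the projection of $r$ computed in $R(\s)$ is the least element of $P$ above $r$. A subalgebra with this property is closed under arbitrary meets in $R$.
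\end{proof}

\begin{proposition}\label{prop:pair}
The following holds in $\mathbf V[\Gamma]$. Let $0\ne r\in R$. For each $\alpha\in X_\Gamma$, let $u_{\alpha,0}\le u_{\alpha,1}\le\cdots$ be elements of $R$ below $r\wedge x_\alpha$, with $u_{\alpha,0}\ne0$ whenever $r\wedge x_\alpha\ne0$. Then there are $\alpha<\beta$ in $X_\Gamma$, $n<\omega$, and a nonzero $q\in P$ such that
\[
q\le\overline{u_{\alpha,0}\wedge u_{\beta,n}}\qquad\text{and}\qquad q\wedge u_{\alpha,1}\wedge u_{\beta,n+1}\le u_{\alpha,0}\wedge u_{\beta,n}.
\]
\end{proposition}

\begin{proof}
We work in $\mathbf V$. Let $\s$ force the hypotheses for $r\in R(\s)$ and names $\dot u_{\alpha,n}$. It is enough to find an extension of $\s$ that forces the conclusion.

Let $\alpha<\omega_2$ have cofinality $\omega_1$ and satisfy $Y^{\s}\subseteq\alpha$. By Lemma~\ref{lem:bit}, some extension of $\s$ has $\alpha$ in its set $X$ and satisfies $r\wedge x_\alpha\ne0$. By countable closure, there are a further extension $\s_\alpha$ and elements $u_{\alpha,n}\in R(\s_\alpha)$ such that $\s_\alpha$ forces $\dot u_{\alpha,n}=u_{\alpha,n}$ for all $n$. These form an increasing sequence of nonempty regular open sets disjoint from $N_\alpha$. By Lemma~\ref{lem:delta}, there are $\alpha<\beta$ such that $\s_\alpha,\s_\beta$ are twins that split at $(\alpha,\beta)$, and the two sequences consist of the same subsets of $E_\alpha=E_\beta$. The system given by Theorem~\ref{thm:amalgam}\eqref{am2} forces the conclusion.
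\end{proof}

Let $G$ be $P$-generic over $\mathbf V[\Gamma]$, and let $B=R/G$.

\begin{theorem}\label{thm:algebra}
The model $\mathbf V[\Gamma][G]$ has the same cardinals as $\mathbf V$ and satisfies $2^{\aleph_0}\le\aleph_2$. In this model, $B$ is an atomless complete ccc boolean algebra of size at most $\aleph_2$, and the nonzero reflexive elements of each de Vries proximity on $B$ are dense in $B$.
\end{theorem}

\begin{proof}
The assertions about cardinals, the continuum, completeness, the chain condition, and the size follow from Lemmas~\ref{lem:cc} and~\ref{lem:R}. By Lemma~\ref{lem:bit} and genericity, for each $r\in R$ there is $\delta\in X_\Gamma$ such that $r\wedge x_\delta$ and $r\wedge\neg x_\delta$ both have projection $\overline r$. Hence $B$ is atomless.

For the last assertion we work in $\mathbf V[\Gamma]$. Let $\dot\prec$ be a $P$-name for a de Vries proximity on $R/G$. Since $\le$ is such a proximity, we may assume that this is forced by every condition. Let $0\ne r\in R$. By Remark~\ref{rem:prox}, for each $\alpha\in X_\Gamma$ there are $u_{\alpha,n}\in R$ such that every condition forces
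\[
u_{\alpha,0}/G\mathrel{\dot\prec}u_{\alpha,1}/G\mathrel{\dot\prec}\cdots\le(r\wedge x_\alpha)/G,
\]
and forces that $u_{\alpha,0}/G\ne0$ if $(r\wedge x_\alpha)/G\ne0$. These elements satisfy the hypotheses of Proposition~\ref{prop:pair}. Let $\alpha,\beta,n,q$ be as in its conclusion, and put $a=u_{\alpha,0}\wedge u_{\beta,n}$. Then $a\le r$ and $q\le\overline a\le\overline r$. By Remark~\ref{rem:prox}, $q$ forces
\[
0\ne a/G\mathrel{\dot\prec}(u_{\alpha,1}\wedge u_{\beta,n+1})/G\le a/G.
\]
Thus, $q$ forces that there is a nonzero reflexive element below $r/G$.

Applying this to $r\wedge p$ for each nonzero $p\le\overline r$ in $P$, we see that the conditions forcing this statement are dense below $\overline r$. Consequently, it holds in $\mathbf V[\Gamma][G]$ whenever $r/G\ne0$.
\end{proof}

The conclusion passes to all boolean algebras whose MacNeille completion is $B$.

\begin{corollary}
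In $\mathbf V[\Gamma][G]$, the nonzero reflexive elements of each compingent relation on a dense subalgebra $A$ of $B$ are dense in $A$.
\end{corollary}

\begin{proof}
A compingent relation $\prec$ on $A$ extends to a de Vries proximity $\lhd$ on the MacNeille completion $B$ of $A$, where $x\lhd y$ iff $x\le a\prec b\le y$ for some $a,b\in A$ (see \cite[Rem.~5.11]{BBSV19} and \cite[Sec.~4]{ABC24}). If $x\lhd x$, then $x=a=b$, so $x\in A$ and $x\prec x$.
\end{proof}

\section{Dual description and optimality}\label{sec:dual}

We now translate Theorem~\ref{thm:algebra} into topology.

\begin{theorem}\label{thm:space}
In $\mathbf V[\Gamma][G]$, each Tychonoff space $K$ with $\RO(K)\cong B$ has a $\pi$-base of clopen sets, and no nonempty open subset of $K$ is connected. In particular, the Stone space of $B$ has no isolated points and is not coabsolute with a continuum.
\end{theorem}

\begin{proof}
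Since $K$ is dense in its \v{C}ech--Stone compactification $\beta K$, we have $\RO(\beta K)\cong B$. The relation $\cl U\subseteq V$ is a de Vries proximity on $\RO(\beta K)$ whose reflexive elements are the clopen sets. By Theorem~\ref{thm:algebra}, the nonempty clopen sets form a $\pi$-base of $\beta K$, and their traces form a $\pi$-base of $K$. As $B$ is atomless, each nonempty open subset of $K$ properly contains a nonempty clopen set.
\end{proof}

To see that $\aleph_2$ is optimal, we use the following well-known splitting argument. Its second case is Vladimirov's lemma (see \cite[\S13]{Kop89}). We say that a complete boolean algebra $C$ has \emph{uniform density} $\kappa$ if the relative algebra below each nonzero element has density $\kappa$.

\begin{lemma}\label{lem:split}
Let $C$ be a complete boolean algebra of uncountable uniform density $\kappa$, let $A$ be a subalgebra with $|A|<\kappa$, and let $0\ne b\in A$. Suppose that $A$ is countable or is a complete subalgebra. Then there is $x\le b$ such that each nonzero $a\le b$ in $A$ meets both $x$ and $\neg x$.
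\end{lemma}

\begin{proof}
If $A$ is countable, list its nonzero elements below $b$ as $a_0,a_1,\dots$ with $a_{2n}=a_{2n+1}$. Recursively choose a nonzero $c_n\le a_n\wedge\neg\bigvee_{i<n}c_i$ that is not above any nonzero element of the subalgebra generated by $A\cup\{c_i\mid i<n\}$. The last requirement ensures that $a_m\wedge\neg\bigvee_{i\le n}c_i\ne0$ for all $m$, so the recursion continues. Let $x=\bigvee_nc_{2n}$.

If $A$ is a complete subalgebra, we use projections onto $A$. For each nonzero $a\le b$ in $A$, there is $c\le a$ with $c\notin A$. Then $d=\overline c\wedge\overline{a\wedge\neg c}$ is a nonzero element of $A$ below $a$, and both $d\wedge c$ and $d\wedge\neg c$ have projection $d$. Take a maximal antichain of such elements $d$, and let $x$ be the join of the corresponding elements $d\wedge c$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $C$ be an infinite atomless complete boolean algebra. Suppose that either $C$ has density at most $\aleph_1$, or $\CH$ holds and $C$ is ccc of density at most $\aleph_2$. Then $C\cong\RO(K)$ for some continuum $K$.
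\end{proposition}

\begin{proof}
The algebra $C$ is a product of algebras $C_i$ of uniform density. Suppose that $C_i\cong\RO(K_i)$ for continua $K_i$, and fix a base point in each $K_i$. The points of $\prod_iK_i$ that differ from the base point in at most one coordinate form a continuum with regular open algebra $\prod_iC_i$. We may therefore assume that $C$ has uniform density $\kappa$. If $\kappa=\aleph_0$, then $C\cong\RO([0,1])$.

Let $\kappa$ be uncountable, and let $\{b_\gamma\mid\gamma<\kappa\}$ be dense in $C$. If $\kappa=\aleph_2$, then by $\CH$ and the ccc each subset of $C$ of size at most $\aleph_1$ lies in a complete subalgebra of size at most $\aleph_1$. Thus, in either case Lemma~\ref{lem:split} lets us choose $x_{\gamma,n}\le b_\gamma$, recursively in the lexicographic order of $(\gamma,n)\in\kappa\times\omega$, with the following property. Each nonzero element below $b_\gamma$ of the subalgebra generated by the $b_\delta$ with $\delta\le\gamma$ and the earlier $x_{\delta,m}$ meets both $x_{\gamma,n}$ and $\neg x_{\gamma,n}$.

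On the Stone space of $C$, let $f_\gamma=\sum_n2^{-n-1}\chi_{x_{\gamma,n}}$, where $\chi$ denotes the characteristic function. For $\gamma\le\kappa$, let $K_\gamma\subseteq[0,1]^\gamma$ be the image of the map $(f_\delta)_{\delta<\gamma}$. For $\gamma<\kappa$, let $F_\gamma\subseteq K_\gamma$ be the image of the clopen set $b_\gamma$. By compactness and the choice of the $x_{\gamma,n}$,
\[
K_{\gamma+1}=(K_\gamma\times\{0\})\cup(F_\gamma\times[0,1]).
\]
Since an inverse limit of continua is a continuum, each $K_\gamma$ is a continuum. Each $f_\gamma$ is nonzero and vanishes outside $b_\gamma$. Hence the map from the Stone space onto $K_\kappa$ is irreducible, and so $\RO(K_\kappa)\cong C$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Start with a model of $\ZFC+\CH$ and pass to $\mathbf V[\Gamma][G]$. By Theorems~\ref{thm:algebra} and~\ref{thm:space}, $B$ has properties (1) and (2), and both its density and $2^{\aleph_0}$ are at most $\aleph_2$. By Proposition~\ref{prop:sharp}, both are equal to $\aleph_2$.
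\end{proof}

Combining the Main Theorem with Proposition~\ref{prop:sharp}, we obtain:

\begin{corollary}
If $\ZFC$ is consistent, then it neither proves nor refutes that every ccc compact Hausdorff space of $\pi$-weight $\aleph_2$ without isolated points is coabsolute with a continuum.
\end{corollary}

\end{document}
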